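\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\gq}{\Gamma_{\Q}}
\newcommand{\ty}{\mathbf t}
\newcommand{\nd}[1]{\langle #1\rangle}
\newcommand{\defn}{\medskip\noindent{\bf Definition. }}
\DeclareMathOperator{\sv}{sv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\KP}{KP}
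\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ini}{in}

\title[Valuative trees over close fields]{Valuative trees over close valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the valuative tree of a complete non-archimedean field is determined by the valuation ring modulo any nonzero element of the maximal ideal. This includes the degrees and values of all key polynomials and limit key polynomials, with no restriction on ramification or defect. The result extends to complete henselian fields of higher rank. We deduce that being defectless is a property of the truncated valuation ring and that, under a countability hypothesis, the same trees occur in mixed and in positive characteristic. We also show that the tree is self-similar, which reduces every limit augmentation to a pseudo-convergent family in a finite extension.
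\end{abstract}

\maketitle

\section*{Introduction}

Let $(K,v)$ be a valued field, with valuation ring $\cO$ and value group $\Gamma$. Fix a divisible ordered abelian group $\La\supset\Gamma$. The \emph{valuative tree} $\cT(K)$ is the set of all valuations $K[x]\to\La\cup\{\infty\}$ extending $v$, ordered by pointwise comparison. For $K$ complete of rank one and $\La=\R$, it is the Berkovich affine line \cite{Ber}.

Alberich-Carrami\~nana, Gu\`ardia, Nart and Ro\'e \cite{VT} describe this tree by means of the ordinary augmentations of Mac Lane \cite{ML} and the limit augmentations of Vaqui\'e \cite{Vaq}. The first kind is governed by residue fields and value groups. The second kind accounts for the defect of the finite extensions of $K$ \cite{Vaq2,NN}, and it enters the description as an input. One is not told which families of valuations admit a limit key polynomial, or what its degree is. These data are not determined by the residue field and the value group. They have usually been studied with different tools in positive and in mixed characteristic \cite{Kuh,KR}.

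The aim of this paper is to show that an arbitrarily short truncation of $\cO$ determines all of them. In rank one, Theorem \ref{transfer} and Lemma \ref{trunc} give the following statement.

\medskip\noindent{\bf Main Theorem. }{\it Let $K$, $K'$ be complete fields of rank one. Suppose that $\cO/\varpi\simeq\cO'/\varpi'$ as rings, for some nonzero $\varpi$, $\varpi'$ in the maximal ideals, and normalize the valuations so that $v(\varpi)=v'(\varpi')$. Then there are an isomorphism of posets $\Phi\colon\cT(K)\to\cT(K')$, and a multiplicative degree-preserving bijection $f\mapsto f^*$ between the monic polynomials over $K$ and over $K'$, such that
$$
\Phi(\nu)(f^*)=\nu(f)\qquad\text{for all $\nu$ and all $f$}.
$$
They preserve key polynomials, limit key polynomials and Mac Lane--Vaqui\'e chains. The valued fields defined by $\nu$ and $\Phi(\nu)$ again have isomorphic truncations.}\medskip

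The last assertion allows the theorem to be iterated, in towers of finite extensions and in several variables. The theorem applies to $\Q_p$ and $\F_p((t))$, and to a perfectoid field and its tilt. It also applies to the fields which are neither discretely valued nor perfectoid. Positive thickness of the truncation is needed. Indeed, the completed perfect hull of $\F_p((t))$ and the Hahn field $\F_p((t^{\Z[1/p]}))$ have the same graded algebra, but only the former has limit augmentations.

The comparison of fields through their truncations is due to Krasner \cite{Kra} and Deligne \cite{Del}. It was extended to imperfect residue fields by Hiranouchi--Taguchi \cite{HT} and Hattori \cite{Hat}. That theory treats complete discretely valued fields, which have no defect, and it gives an equivalence between extensions of bounded ramification. For such fields, and more generally for defectless polynomials, the numerical invariants were described in residual terms in \cite{GN,MN}. Scholze's tilting \cite{Sch} treats perfectoid fields, and it compares the two affine lines after all $p$-power roots of $x$ have been adjoined. The theorem above has no bound on ramification, allows any defect, and concerns $K[x]$ itself, with its degree function. Unlike the equivalences of Deligne and Scholze, $\Phi$ depends on choices. It does not preserve separability or Galois groups.

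In Section \ref{secStrata}, we cut the tree into \emph{strata} of constant degree. Each stratum is a tree of balls in a finite-dimensional vector space. Section \ref{secCong} introduces \emph{congruences}, a version of Deligne's truncations that applies to any valued ring.

Section \ref{secMatch} contains the main step. A congruence between two strata yields an isomorphism between them, together with congruences between all the strata that succeed them. The loss of precision can be made arbitrarily small. For a limit augmentation, the point is that a nest of balls with empty intersection has almost constant radius from some stage on. Hence a single truncation sees the whole tail of the nest, and with it the limit key polynomial. In Section \ref{secTransfer}, we iterate this step with summable losses.

Section \ref{secAppl} gives applications. We state two of them.

\medskip\noindent{\bf Theorem \ref{selfsim}. }{\it Let $K$ be complete of rank one, $\La=\R$, and $\nu=[\mu;\phi,\ga]$ with $\ga<\infty$. The subtree above $\nu$ is isomorphic to the tree of the closed disc of valuative radius $\ga$ over $K[x]/(\phi)$. The isomorphism preserves singular values and divides degrees by $\deg(\phi)$.}

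\medskip\noindent{\bf Theorem \ref{changechar}. }{\it Let $K$ be complete of rank one and residue characteristic $p>0$, topologically countably generated over a complete discretely valued subfield. Then $K$ is congruent to a complete field of characteristic $0$ and to a complete field of characteristic $p$.}\medskip

Thus, for these fields, every Mac Lane--Vaqui\'e chain and every defect found in one characteristic also occurs in the other.

\section{Strata of the valuative tree}\label{secStrata}

\subsection{Key polynomials and augmentations}
We use the terminology of \cite{VT}. Write $\La\infty=\La\cup\{\infty\}$ and $\gq=\Gamma\otimes\Q\subset\La$. Let $K[x]_n$ be the space of polynomials of degree less than $n$, and $\Irr(K)$ the set of monic irreducible polynomials.

The nodes below a given node of $\cT(K)$ form a chain, and any two nodes have a greatest lower bound $\mu\wedge\nu$ \cite[Sec. 2, Prop. 5.2]{VT}. A maximal node is a \emph{finite leaf} if its support is nonzero, and an \emph{infinite leaf} otherwise. The remaining nodes are \emph{inner}.

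For an inner node $\mu$, let $\ini_\mu f$ be the initial form of $f$ in the graded algebra of $\mu$. We write $f\sim_\mu g$ and $f\mid_\mu g$ for equality and divisibility of initial forms. A polynomial is \emph{$\mu$-minimal} if it $\mu$-divides no nonzero polynomial of smaller degree. The set $\KP(\mu)$ of \emph{key polynomials} consists of the monic $\mu$-minimal polynomials whose initial form is prime. For $\phi\in\KP(\mu)$ of least degree, put
$$
\deg(\mu)=\deg(\phi),\qquad \sv(\mu)=\mu(\phi),\qquad \wt(\mu)=\sv(\mu)/\deg(\mu).
$$
A finite leaf with support $GK[x]$ has degree $\deg(G)$, and $\sv=\wt=\infty$. The degree of an infinite leaf is the supremum of the degrees of the nodes below it.

We shall use the following known facts.

\medskip\noindent
{\bf (F1)} \cite[Props. 2.3, 3.7, Thm. 3.9]{KP}. Let $\mu$ be inner, and let $g$ be monic and nonconstant. Then $\mu(g)\le\deg(g)\wt(\mu)$, with equality if and only if $g$ is $\mu$-minimal. In that case, $\deg(\mu)$ divides $\deg(g)$, and $\mu(\sum a_sg^s)=\min\mu(a_sg^s)$ whenever all $a_s$ have degree less than $\deg(g)$.

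\medskip\noindent
{\bf (F2)} \cite[Lem. 2.2, Prop. 2.4]{VT}, \cite[Prop. 6.6]{KP}. For $\mu<\nu$, let $\ty(\mu,\nu)$ be the set of monic $\phi$ of least degree with $\mu(\phi)<\nu(\phi)$. It is a class $[\phi]_\mu$ in $\KP(\mu)/\!\sim_\mu$, and every class arises in this way. A nonzero $f$ satisfies $\mu(f)<\nu(f)$ if and only if $\phi\mid_\mu f$. We have $\ty(\mu,\nu)=\ty(\mu,\nu_1)$ if and only if $\nu\wedge\nu_1>\mu$. If one key polynomial $\mu$-divides another, then they are $\mu$-equivalent.

\medskip\noindent
{\bf (F3)} \cite[Secs. 4.1, 4.2]{VT}. Let $\cA$ be a nonempty chain of nodes with no greatest element. A polynomial $f$ is \emph{$\cA$-stable} if $\rho(f)$ is eventually constant for $\rho\in\cA$. Its stable value $\rho_\cA(f)$ is then the value of $f$ at every upper bound of $\cA$. If all polynomials are stable, then $\rho_\cA$ is an infinite leaf, called the \emph{stable limit} of $\cA$. This happens whenever the degrees in $\cA$ are unbounded.

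If the degrees are eventually equal to $m$, then $\cA$ is a \emph{continuous family}. Let $m_\infty(\cA)\ge m$ be the least degree of an unstable polynomial, or $\infty$ if there is none. The monic unstable polynomials of that degree are the \emph{limit key polynomials} of $\cA$. The family is \emph{essential} if $m<m_\infty(\cA)<\infty$.

\defn A \emph{starting pair} $(\cA,F)$ is a pair of one of the following kinds:
\begin{itemize}
\item $\cA=\emptyset$ and $F=x$;
\item $\cA=\{\mu\}$ and $F\in\KP(\mu)$;
\item $\cA$ is an essential continuous family and $F$ is a limit key polynomial for it.
\end{itemize}
Put $n=\deg(F)$, and let $w$ be the function on $K[x]_n$ given by $v$, $\mu$ or $\rho_\cA$, respectively. Let $J(\cA,F)$ be the set of all $\ga\in\La\infty$ such that $\ga>\rho(F)$ for every $\rho\in\cA$.

\medskip\noindent
{\bf (F4)} \cite[Lem. 2.3, Prop. 4.6, Lem. 4.7, Sec. 5.3]{VT}. Let $a\in K[x]_n$, and suppose that $w(a)$ and $\ga$ lie in $J(\cA,F)$. Then
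$$
\sum\nolimits_s a_s(F+a)^s\longmapsto\min\nolimits_s\{w(a_s)+s\ga\},\qquad a_s\in K[x]_n,
$$
is a node above $\cA$, the \emph{augmentation} $[\cA;F+a,\ga]$. For $\ga<\infty$, it has $F+a$ as a key polynomial of least degree. For $\ga=\infty$, it is a finite leaf with support $(F+a)K[x]$.\medskip

As usual, we write $[\mu;\phi,\ga]$ when $\cA=\{\mu\}$, and $\om_{c,\ga}=[\emptyset;x-c,\ga]$.

\subsection{The standing hypothesis}
Fix $\ep\in\La$ with $\ep>0$. Except in Section \ref{secCong}, all base fields are assumed to satisfy the following condition.

\medskip\noindent
{\bf (H)} {\it The field $K$ is henselian and complete, $\ep$ belongs to $\gq$, and the multiples of $\ep$ are cofinal in $\gq$.}\medskip

A complete field of rank one satisfies (H) for every positive $\ep\in\gq$. In general, (H) implies that the topology of $K$ is defined by a real absolute value. So every finite extension of $K$ satisfies (H) too.

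In particular, $(K[x]_n,w)$ is complete for every starting pair, and $w$ takes values in $\gq$ on nonzero elements. Indeed, $[\cA;F,\infty]$ identifies this space with the valued field $K[x]/(F)$.

Since $K$ is henselian, each $G\in\Irr(K)$ generates the support of a unique finite leaf $v_G$. The next lemma is known in various forms \cite{MN,OF}. We include its short proof, which uses an argument from \cite{MN}.

\begin{lemma}\label{norm}
Let $G\in\Irr(K)$. Then $G$ is $\rho$-minimal for all $\rho<v_G$, and
$$
\nu(G)=\deg(G)\wt(\nu\wedge v_G)\qquad\text{for all }\ \nu\in\cT(K).
$$
\end{lemma}

\begin{proof}
Let $N=\deg(G)$, let $\theta$ be a root of $G$, and take $\chi\in\ty(\rho,v_G)$. Let $P$ be the characteristic polynomial of $\chi(\theta)$ in $K(\theta)/K$. All roots of $P$ have value $v_G(\chi)>\rho(\chi)$, so that $P(\chi)\sim_\rho\chi^N$. Hence the monic polynomial $P(\chi)$ gives equality in (F1), and so do all its nonconstant monic factors. One of them is $G$. Thus $G$ is $\rho$-minimal, and $G\mid_\rho\chi^N$.

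The formula is trivial for $\nu=v_G$. Otherwise, take $\rho=\nu\wedge v_G$. It suffices to show that $\nu(G)=\rho(G)$ when $\nu>\rho$. By (F2), a polynomial $\phi\in\ty(\rho,\nu)$ does not $\rho$-divide $\chi$. Since $\ini_\rho\phi$ is prime, $\phi$ does not $\rho$-divide $G$ either. Therefore $\nu(G)=\rho(G)$.
\end{proof}

\subsection{Strata and their successors}
The sets defined next are a variant of those attached to primitive nodes in \cite[Sec. 7.4]{VT}.

\defn Let $(\cA,F)$ be a starting pair, and let $I$ be a final segment of $J(\cA,F)$ containing some finite value. Put $V=\{a\in K[x]_n\mid w(a)\in I\}$. The \emph{stratum} defined by $(\cA,F,I)$ is
$$
\cS=\{\nd{a,\ga}\mid a\in V,\ \ga\in I\},\qquad \nd{a,\ga}:=[\cA;F+a,\ga].
$$
Its \emph{degree} is $n$. Its \emph{branch} $\cB(\cS)$ is the set of all nodes which are greater than or equal to some node of $\cS$.\medskip

The \emph{root stratum} is defined by $(\emptyset,x,\La\infty)$. Its branch is $\cT(K)$.

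By (F2), every $\om\in\cB(\cS)$ agrees with $w$ on $K[x]_n$. Comparing values on $(F+a)$-expansions, we get
\begin{equation}\label{below}
\nd{a,\ga}\le\om\iff\ga\le\om(F+a).
\end{equation}
In particular, $\cS$ is a tree of balls in $V$:
\begin{equation}\label{balls}
\nd{a,\ga}\le\nd{b,\be}\iff\ga\le\min\{\be,\,w(a-b)\}.
\end{equation}

\defn A \emph{gap} of $\cS$ is a maximal chain of $\cS$ which has no greatest element. Thus a gap has no upper bound in $\cS$.

\begin{lemma}\label{gap}
Let $\cC$ be a gap of $\cS$.
\begin{enumerate}
\item For each $\delta\in\Q_{>0}\,\ep$, there is $\rho\in\cC$ such that $\sv(\rho_1)\le\sv(\rho)+\delta$ for all $\rho_1\in\cC$.
\item Either $\cC$ has a stable limit, or it is essential.
\item If $\psi$ is a limit key polynomial for $\cC$, then $\deg(\psi)=bn$ for some integer $b>1$. For all $\rho\in\cC$, the polynomial $\psi$ is $\rho$-minimal and $\rho(\psi)=b\sv(\rho)$.
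\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nd{a,\ga}\in\cC$. Since $\nd{a,\infty}$ does not bound $\cC$, some $\nd{a_1,\ga_1}\in\cC$ satisfies $\ga\le w(a-a_1)<\ga_1$. So each singular value in $\cC$ is bounded above by an element of $\gq$, and some of them exceed an element of $\gq$.

If (1) fails, we obtain an increasing sequence $\nd{a_j,\ga_j}$ in $\cC$ whose values $\ga_j$ eventually exceed each element of $\gq$. This sequence is cofinal in $\cC$, and $(a_j)$ is a Cauchy sequence. Its limit $a$ lies in $V$, and $\nd{a,\infty}$ bounds $\cC$. This contradiction proves (1).

For $c\in K[x]_n$, the value of $F+c$ at $\nd{a,\ga}$ is $\min\{\ga,w(c-a)\}$. If $w(c-a)<\ga$ for one node of $\cC$, this value is constant from that node on. Otherwise, $c\in V$ and $\nd{c,\infty}$ bounds $\cC$, which is impossible. Hence $m_\infty(\cC)>n$, which proves (2).

Finally, $v_\psi=[\cC;\psi,\infty]$ lies above $\cC$. So (3) follows from Lemma \ref{norm} and (F1).
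\end{proof}

\defn An \emph{ordinary successor} of $\cS$ is a stratum defined by $(\{\nu\},\psi,J(\{\nu\},\psi))$, where $\nu\in\cS$ is inner and $\psi\in\KP(\nu)$ has degree greater than $n$. A \emph{limit successor} of $\cS$ is a stratum defined by $(\cC,\psi,J(\cC,\psi))$, where $\cC$ is an essential gap of $\cS$ and $\psi$ is a limit key polynomial for it.\medskip

Note that $J(\cC,\psi)$ contains finite values, by Lemma \ref{gap}. As a set, an ordinary successor depends only on $\nu$ and $[\psi]_\nu$, and its branch is $\{\om>\nu\mid\ty(\nu,\om)=[\psi]_\nu\}$. A limit successor depends only on $\cC$, and its branch is the set of upper bounds of $\cC$.

\begin{lemma}\label{decomp}
The set $\cB(\cS)\setminus\cS$ is the disjoint union of the following pieces:
\begin{itemize}
\item the branch of each ordinary successor, attached to a node $\nu\in\cS$;
\item the branch of each limit successor, attached to an essential gap $\cC$;
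\item the set $\{\rho_\cC\}$, for each gap $\cC$ with a stable limit.
\end{itemize}
Each piece is closed upwards. A node $\rho\in\cS$ lies below a node of a given piece if and only if $\rho\le\nu$ in the first case, or $\rho\in\cC$ in the other two cases.
\end{lemma}

\begin{proof}
For $\om\in\cB(\cS)$, let $\cC_\om$ be the chain of nodes of $\cS$ which are less than or equal to $\om$. It is described by (\ref{below}).

Suppose that the values $\om(F+a)$, for $a\in V$, have a maximum $\ga=\om(F+a)$. Then $\nu=\nd{a,\ga}$ is the greatest element of $\cC_\om$. Suppose also that $\om\ne\nu$. All key polynomials for $\nu$ of degree $n$ lie in $F+V$, and none of them has $\om$-value greater than $\ga$. Hence $\ty(\nu,\om)$ has degree greater than $n$, and $\om$ lies in a piece of the first kind.

Suppose that there is no maximum. Then $\cC_\om$ has no upper bound $\nd{c,\be}$ in $\cS$. Indeed, such a bound would give $w(a-c)\ge\om(F+a)$, hence $\om(F+c)\ge\om(F+a)$, for all $a\in V$. Since $\cC_\om$ is closed downwards in $\cS$, it is a gap. By Lemma \ref{gap} and (F3), $\om$ lies in the piece attached to this gap.

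Conversely, a node $\om$ in a piece of the first kind agrees with $\nu$ in degree at most $n$, so that $\cC_\om=\{\rho\in\cS\mid\rho\le\nu\}$. A node $\om$ above a gap $\cC$ has $\cC_\om=\cC$, by maximality. In both cases $\om\notin\cS$, and the piece is determined by $\om$. The pieces are closed upwards by (F2) and (F3).
\end{proof}

\section{Congruences of valued rings}\label{secCong}

For a valued ring $(R,\mu)$ and $\al\in\La$, put $\cP_\al=\{f\in R\mid\mu(f)\ge\al\}$. We use primes for the objects attached to a second valued ring $(R',\mu')$.

\defn Let $\eta\in\La$, $\eta>0$. A \emph{congruence of level $\eta$} between $(R,\mu)$ and $(R',\mu')$ is a family of relations $f\approx_\al f'$, for $\al\in\La$, with the following properties.
\begin{enumerate}
\item[(C1)] The pairs with $f\approx_\al f'$ form a subgroup of $\cP_\al\times\cP'_\al$ which projects onto both factors. Moreover,
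$$
f\approx_\al0\iff\mu(f)\ge\al+\eta,\qquad 0\approx_\al f'\iff\mu'(f')\ge\al+\eta.
$$
\item[(C2)] If $f\approx_\al f'$ and $\be\le\al$, then $f\approx_\be f'$.
\item[(C3)] We have $1\approx_01$. If $f\approx_\al f'$ and $g\approx_\be g'$, then $fg\approx_{\al+\be}f'g'$.
\end{enumerate}
A family of relations between two valued abelian groups is an \emph{additive congruence} if it satisfies (C1) and (C2).\medskip

Condition (C1) says that $\approx_\al$ defines an isomorphism $\cP_\al/\cP_{\al+\eta}\simeq\cP'_\al/\cP'_{\al+\eta}$. For discretely valued fields, this is the notion of closeness of \cite{Kra,Del}.

An additive congruence preserves values within its level:
\begin{equation}\label{values}
f\approx_\al f'\ \Longrightarrow\ \min\{\mu(f),\al+\eta\}=\min\{\mu'(f'),\al+\eta\}.
\end{equation}
Indeed, let $\be$ be the left-hand side and choose $g'$ with $f\approx_\be g'$. Then $0\approx_\al f'-g'$, so that $\mu'(f')\ge\be$. The opposite inequality follows by symmetry.

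We call $f$ and $f'$ \emph{partners} if $\mu(f)<\infty$ and $f\approx_{\mu(f)}f'$. By (\ref{values}), partners have the same value. Every element of finite value has a partner. For a congruence, the assignment $\ini_\mu f\mapsto\ini_{\mu'}f'$ on partners is an isomorphism of graded algebras. In particular, congruent fields have the same value group and isomorphic residue fields.

For $0\le\delta<\eta$, the \emph{weakening} of $\approx$ to level $\eta-\delta$ relates $f$ and $f'$ in degree $\al$ when
$$
\mu(f)\ge\al\quad\text{and}\quad f\approx_{\al-\delta}f'.
$$
Equivalently, $f\approx_\al g'$ for some $g'$ with $\mu'(f'-g')\ge\al+\eta-\delta$. The second description shows that the weakening satisfies the same axioms as $\approx$. The first one gives the following rule.

\medskip\noindent
{\bf (W)} {\it If $f\approx_\al f'$ and $\mu(f)\le\al+\delta$, then $f$ and $f'$ are partners for the weakening to level $\eta-\delta$.}\medskip

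Suppose that we are given homomorphisms $R\to R_1$ and $R'\to R'_1$ which do not decrease values. A congruence between $R_1$ and $R'_1$ \emph{extends} $\approx$ if, for every $\al$, it relates in degree $\al$ the images of all pairs with $f\approx_\al f'$. It is allowed to have a smaller level, and it then extends the weakening of $\approx$ to that level as well.

We write $K(\nu)$ for the fraction field of $K[x]/\operatorname{supp}(\nu)$, with the valuation induced by $\nu$.

\begin{lemma}\label{frac}
A congruence between valued rings extends, with the same level, to the fraction fields of their quotients by the supports. A congruence between real-valued fields extends, with the same level, to their completions.
\end{lemma}

\begin{proof}
In the first case, relate $f/g$ and $f'/g'$ in degree $\al$ whenever $g,g'$ are partners and $f\approx_{\al+\mu(g)}f'$. Products of partners are partners, so common denominators show that these pairs form a group. Every denominator has a partner, so both projections are onto. If $f/g=0$, then $f\approx_{\al+\mu(g)}0$, hence $\mu'(f'/g')\ge\al+\eta$. For the converse, take $f=0$. Conditions (C2) and (C3) are clear.

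In the second case, relate $y$ and $y'$ in degree $\al$ if there are $a\approx_\al a'$ such that $y-a$ and $y'-a'$ have value at least $\al+\eta$. The axioms follow by density.
\end{proof}

A congruence between fields is determined by the choice of a partner $\sigma(a)$ for each $a\ne0$. Indeed, putting $\sigma(0)=0$, we have
\begin{equation}\label{sigma}
a\approx_\al a'\iff v(a)\ge\al\ \text{ and }\ v'(a'-\sigma(a))\ge\al+\eta.
\end{equation}
This formula makes sense in every ordered group containing $\Gamma$ and $\eta$. So, for fields and $\eta\in\gq$, the notion does not depend on $\La$.

\begin{lemma}\label{trunc}
Let $K$, $K'$ be valued fields of rank one, and let $\iota\colon\cO/\varpi\to\cO'/\varpi'$ be a ring isomorphism, where $\varpi$, $\varpi'$ are nonzero elements of the maximal ideals. Normalize the valuations so that $v(\varpi)=v'(\varpi')=\ep\in\R$. Then $K$ and $K'$ admit a congruence of level $\kappa\ep$, for every rational number $0<\kappa<1$.
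\end{lemma}

\begin{proof}
On principal ideals, $\iota$ induces an increasing bijection $\Gamma\cap[0,\ep]\to\Gamma'\cap[0,\ep]$, compatible with addition truncated at $\ep$. This bijection is the identity. This is clear if $\Gamma$ is discrete. If $\Gamma$ is dense, the bijection preserves the ratios $\lceil\al/\be\rceil/\lceil\ep/\be\rceil$, which tend to $\al/\ep$ as $\be\to0$.

Put $\eta=\kappa\ep$ and $U={K'}^*/(1+\cP'_\eta)$. If $0\le v(b)\le\ep-\eta$, all lifts of $\iota(b)$ have the same class $s(b)\in U$. If $\Gamma$ is dense, choose $\pi\in K$ with $0<2v(\pi)\le\ep-\eta$. If $\Gamma$ is discrete, let $\pi$ be a uniformizer, and let $s(\pi)$ be the class of a uniformizer lifting $\iota(\pi)$.

Each $a\in K^*$ is uniquely of the form $\pi^jb$, with $0\le v(b)<v(\pi)$. The map $a\mapsto s(\pi)^js(b)$ is onto $U$ and preserves values. It is a homomorphism. This is clear in the discrete case, and in the dense case it holds because the product of two such elements $b$ has value at most $\ep-\eta$.

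Let $\sigma(a)\in K'$ represent the image of $a$, and put $\sigma(0)=0$. For all $c\in\cO$, we have $\sigma(c)\equiv\iota(c)$ modulo $\cP'_\eta$. After dividing by a summand of least value, we deduce that
$$
v'\bigl(\sigma(a+b)-\sigma(a)-\sigma(b)\bigr)\ge\min\{v(a),v(b)\}+\eta.
$$
Therefore (\ref{sigma}) defines a congruence of level $\eta$.
\end{proof}

\section{Matchings of strata}\label{secMatch}

In this section, $K$ and $K'$ satisfy (H) for the same $\ep$. All levels, and all losses $\delta$, are positive rational multiples of $\ep$. We do not assume that $K$ and $K'$ are congruent.

\subsection{Adapted pairs of polynomials}
Let $\mu\in\cT(K)$ and $\mu'\in\cT(K')$ be inner nodes. Let $\approx$ be a congruence of level $\eta$ between $(K[x],\mu)$ and $(K'[x],\mu')$.

\defn A pair $(g,g')$ of nonconstant monic polynomials is \emph{adapted} if:
\begin{itemize}
\item $g$ and $g'$ are partners;
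\item $g$ is $\mu$-minimal and $g'$ is $\mu'$-minimal;
\item every nonzero element of $K[x]_{\deg(g)}$ has a partner in $K'[x]_{\deg(g')}$, and conversely.
\end{itemize}
The last condition says that $\approx$ restricts to an additive congruence between these two spaces. An adapted pair remains adapted after weakening.

\begin{lemma}\label{expand}
Let $(g,g')$ be adapted, and let $f=\sum a_sg^s$, $f'=\sum a'_s{g'}^s$ be the expansions of two polynomials. Then
$$
f\approx_\al f'\iff a_s\approx_{\al-s\mu(g)}a'_s\ \text{ for all }s.
$$
For each $b\ge1$, the congruence restricts to an additive congruence between $K[x]_{b\deg(g)}$ and $K'[x]_{b\deg(g')}$.
\end{lemma}

\begin{proof}
The implication from right to left follows from (C1) and (C3).

Suppose that $\mu(f)\ge\al$. By (F1), $\mu(a_s)\ge\al-s\mu(g)$. Choose $a''_s\in K'[x]_{\deg(g')}$ with $a_s\approx_{\al-s\mu(g)}a''_s$, taking $a''_s=0$ if $a_s=0$. Then $f\approx_\al f'':=\sum a''_s{g'}^s$. Together with the symmetric argument, this proves the last assertion.

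If moreover $f\approx_\al f'$, then $\mu'(f'-f'')\ge\al+\eta$. Since $g'$ is $\mu'$-minimal, we get $\mu'(a'_s-a''_s)\ge\al-s\mu(g)+\eta$. Hence $a_s\approx_{\al-s\mu(g)}a'_s$.
\end{proof}

\begin{lemma}\label{lift}
Suppose that there is an adapted pair $(\phi,\phi')$ of key polynomials of least degrees $n$, $n'$. Let $\psi$ be monic and $\mu$-minimal, of degree $bn$. Then there is a monic $\psi'$ of degree $bn'$ such that $(\psi,\psi')$ is adapted. This assignment induces a bijection between $\KP(\mu)/\!\sim_\mu$ and $\KP(\mu')/\!\sim_{\mu'}$.
\end{lemma}

\begin{proof}
Put $\ga=\mu(\phi)=\mu'(\phi')$. By (F1), $\mu(\psi)=b\ga$. So $\psi=\phi^b+r$, with $r\in K[x]_{bn}$ and $\mu(r)\ge b\ga$. By Lemma \ref{expand}, $r\approx_{b\ga}r'$ for some $r'\in K'[x]_{bn'}$. Then $\psi'={\phi'}^b+r'$ is a partner of $\psi$. It has value $b\ga$, so it is $\mu'$-minimal by (F1). The pair is adapted, again by Lemma \ref{expand}.

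The isomorphism of graded algebras sends $\ini_\mu\psi$ to $\ini_{\mu'}\psi'$, and it preserves prime elements. Thus it sends initial forms of key polynomials to initial forms of key polynomials. By symmetry, so does its inverse.
\end{proof}

\subsection{Matchings}
Let $\cS\subset\cT(K)$ and $\cS'\subset\cT(K')$ be strata of degrees $n$ and $n'$, defined by $(\cA,F,I)$ and $(\cA',F',I)$, with the same segment $I$.

\defn A \emph{matching} of level $\eta$ between $\cS$ and $\cS'$ is an additive congruence of level $\eta$ between $(K[x]_n,w)$ and $(K'[x]_{n'},w')$, with $1\approx_01$, which satisfies the following condition.

\medskip\noindent
{\bf (M)} {\it Let $a\approx_\al a'$ and $b\approx_\be b'$, and consider the Euclidean divisions $ab=r+qF$ and $a'b'=r'+q'F'$. Then $r\approx_{\al+\be}r'$, and $q\approx_{\al+\be-\ga}q'$ for every finite $\ga\in I$.}\medskip

For $\ga\in I$, consider the following relations on $F$-expansions and $F'$-expansions:
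\begin{equation}\label{rule}
\sum a_sF^s\approx_\al\sum a'_s{F'}^s\iff a_s\approx_{\al-s\ga}a'_s\ \text{ for all }s.
\end{equation}
For $\ga=\infty$, only the condition for $s=0$ is imposed. By (F4), these relations satisfy (C1) and (C2) with respect to the nodes $\nd{0,\ga}$ of $\cS$ and $\cS'$. By bilinearity, (C3) need only be checked on the products
$$
aF^s\cdot bF^u=rF^{s+u}+qF^{s+u+1}.
$$
Thus (M) says exactly that (\ref{rule}) is a congruence for every $\ga\in I$. Since (\ref{rule}) commutes with weakening, a weakening of a matching is a matching.

\defn An \emph{alignment} of a matching is a bijection $h\colon K[x]_n\to K'[x]_{n'}$ such that $h(0)=0$, and such that $a-b$ and $h(a)-h(b)$ are partners for all $a\ne b$.\medskip

An alignment is an isometry, but it need not be additive.

\begin{lemma}\label{align}
For any matching of level $\eta$ and any $\delta<\eta$, the weakening to level $\eta-\delta$ has an alignment.
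\end{lemma}

\begin{proof}
For $j\in\Z$, put $W_j=\{a\in K[x]_n\mid w(a)\ge j\delta\}$, and define $W'_j$ likewise. By (\ref{values}), the relation $\approx_{j\delta}$ induces an isomorphism $W_j/W_{j+1}\simeq W'_j/W'_{j+1}$. Choose a set $D_j\ni0$ of representatives of $W_j/W_{j+1}$. For each $d\in D_j$, choose $d'$ with $d\approx_{j\delta}d'$, taking $0'=0$. These elements $d'$ represent $W'_j/W'_{j+1}$.

By completeness, each $a\in K[x]_n$ has a unique expansion $a=\sum_j d_j$, with $d_j\in D_j$ and $d_j=0$ for $j\ll0$. Every such series converges, and the same holds in $K'[x]_{n'}$. Hence $h(a)=\sum_j d'_j$ defines a bijection, with $h(0)=0$.

Let $j$ be the first index at which the expansions of $a$ and $b$ differ. Then $a-b\approx_{j\delta}h(a)-h(b)$. Indeed, this holds for the partial sums by (C2), and the tails eventually have value at least $j\delta+\eta$. Since $w(a-b)<j\delta+\delta$, rule (W) applies.
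\end{proof}

\begin{proposition}\label{stratumiso}
Let $h$ be an alignment of a matching of level $\eta$ between $\cS$ and $\cS'$. Then
$$
\Phi\colon\cS\longrightarrow\cS',\qquad\nd{a,\ga}\longmapsto\nd{h(a),\ga},
$$
is an isomorphism of posets. Moreover, for $\rho\in\cS$ there are congruences $\approx^\rho$ of level $\eta$ between $(K[x],\rho)$ and $(K'[x],\Phi(\rho))$, which extend the matching and have the following properties.
\begin{enumerate}
\item If $\rho=\nd{a,\ga}$ and $\ga<\infty$, then $(F+a,F'+h(a))$ is adapted for $\approx^\rho$.
\item If $\rho\le\rho_1$, then $\approx^{\rho_1}$ extends $\approx^\rho$.
\item For $\rho=\nd{0,\ga}$, the congruence $\approx^\rho$ is given by {\rm(\ref{rule})}.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $h$ is an isometry fixing $0$, it maps $V$ onto $V'$. The first assertion follows from (\ref{balls}).

Let $a\in V$. We claim that (M) still holds when $F$, $F'$ are replaced with $F+a$, $F'+h(a)$. Given a finite $\ga\in I$, put $\ga_0=\min\{\ga,w(a)\}\in I$. Consider the congruence (\ref{rule}) at the node $\nd{0,\ga_0}=\nd{a,\ga_0}$. It satisfies $F\approx_{\ga_0}F'$ and $a\approx_{\ga_0}h(a)$, so that $(F+a,F'+h(a))$ is adapted. Lemma \ref{expand}, applied to a product, gives the two relations in (M) for the value $\ga_0$. They then hold for $\ga$, by (C2). This proves the claim.

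For $\rho=\nd{a,\ga}$, we may therefore define $\approx^\rho$ by (\ref{rule}), using expansions in $F+a$ and $F'+h(a)$. This pair is adapted if $\ga<\infty$.

Suppose that also $\rho=\nd{b,\ga}$, with $b\ne a$. Then $\ga\le w(b-a)$, so that $b-a\approx_\ga h(b)-h(a)$. Hence $(F+b,F'+h(b))$ is adapted for the congruence defined by means of $a$. By Lemma \ref{expand}, $a$ and $b$ define the same congruence. Thus $\approx^\rho$ is well defined, and it satisfies (1) and (3).

Finally, two nodes $\rho\le\rho_1$ can be written with the same $a$. So (2) follows from (C2).
\end{proof}

\subsection{Passing to the successors}

\begin{proposition}\label{succ}
In the situation of Proposition \ref{stratumiso}, let $\delta<\eta$.
\begin{enumerate}
\item For each inner node $\nu\in\cS$, there is a bijection between the ordinary successors attached to $\nu$ and those attached to $\Phi(\nu)$.
\item A gap $\cC$ of $\cS$ is essential if and only if the gap $\Phi(\cC)$ is essential.
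\end{enumerate}
Corresponding successors have degrees $bn$ and $bn'$, for the same $b>1$. For suitable defining data, they admit a matching of level $\eta-\delta$. The congruences {\rm(\ref{rule})} of this matching extend $\approx^\rho$, for every $\rho\in\cS$ lying below the successor.
\end{proposition}

\begin{proof}
Lemma \ref{lift} gives the bijection in (1), and it represents corresponding classes by an adapted pair $(\psi,\psi')$ of degrees $bn$, $bn'$. Since $\psi$ and $\psi'$ have the same value, the two successors have the same segment. Restrict $\approx^\nu$ to $K[x]_{bn}$ and $K'[x]_{bn'}$. By Lemma \ref{expand}, the relations in (M) hold for the value $\nu(\psi)$, hence for all greater values. So this restriction is a matching. By the same lemma and (C2), its congruences (\ref{rule}) extend $\approx^\nu$. We weaken it to level $\eta-\delta$.

Now let $\cC$ be an essential gap, with a limit key polynomial $\psi$ of degree $bn$. Put $\cC'=\Phi(\cC)$. By Lemma \ref{gap}, there is $\rho_0\in\cC$ such that
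$$
b\sv(\rho)\le b\sv(\rho_0)+\delta\qquad\text{for all }\rho\in\cC.
$$
Since $\psi$ is $\rho_0$-minimal, Lemma \ref{lift} gives a monic partner $\psi'$ of $\psi$ for $\approx^{\rho_0}$, of degree $bn'$.

Let $\rho\in\cC$ with $\rho\ge\rho_0$, and let $\cong^\rho$ be the weakening of $\approx^\rho$ to level $\eta-\delta$. The congruence $\approx^\rho$ relates $\psi$ and $\psi'$ in degree $b\sv(\rho_0)$, and $\rho(\psi)=b\sv(\rho)$. By (W), $\psi$ and $\psi'$ are partners for $\cong^\rho$. In particular,
\begin{equation}\label{unstable}
\Phi(\rho)(\psi')=b\sv(\rho)\qquad\text{for all }\rho\in\cC,\ \rho\ge\rho_0.
\end{equation}
Thus $\psi'$ is $\cC'$-unstable. By Lemma \ref{gap}, $\cC'$ is essential, and
$$
m_\infty(\cC')/n'\le m_\infty(\cC)/n.
$$
The situation is symmetric in $\cS$ and $\cS'$. This proves (2), and it shows that equality holds. Hence $\psi'$ is a limit key polynomial for $\cC'$. By (\ref{unstable}), $J(\cC,\psi)=J(\cC',\psi')$. Also, (\ref{unstable}), (F1) and Lemma \ref{expand} show that $(\psi,\psi')$ is adapted for $\cong^\rho$, for every $\rho\ge\rho_0$ in $\cC$.

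For $a\in K[x]_{bn}$ and $a'\in K'[x]_{bn'}$, define
$$
a\cong_\al a'\iff a\cong^\rho_\al a'\ \text{ for some }\rho\in\cC,\ \rho\ge\rho_0.
$$
This is an increasing union of additive congruences of level $\eta-\delta$. All polynomials involved are stable, so it is an additive congruence with respect to $\rho_\cC$ and $\rho_{\cC'}$.

To check (M), choose one $\rho$ at which the two given relations hold. Lemma \ref{expand} gives the relations in (M) for the value $\rho(\psi)$, hence for every finite value in $J(\cC,\psi)$. So $\cong$ is a matching. Finally, Lemma \ref{expand} and (C2) show that its congruences (\ref{rule}) extend $\cong^\rho$ for all $\rho\ge\rho_0$ in $\cC$. Therefore they extend $\approx^\rho$ for all $\rho\in\cC$.
\end{proof}

\section{The transfer theorem}\label{secTransfer}

We keep the assumption that $K$ and $K'$ satisfy (H), and we fix a rational number $0<\kappa<1$.

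\begin{theorem}\label{branches}
Let $\cS\subset\cT(K)$ and $\cS'\subset\cT(K')$ be strata of degrees $n$ and $n'$, with a matching of level $\ep$. Then there is an isomorphism of posets $\Phi\colon\cB(\cS)\to\cB(\cS')$ with the following properties.
\begin{enumerate}
\item It preserves inner nodes, finite leaves and infinite leaves.
\item It preserves the singular values of inner nodes, and it multiplies degrees by $n'/n$.
\item For every $\nu$, there is a congruence of level $\kappa\ep$ between $(K[x],\nu)$ and $(K'[x],\Phi(\nu))$ which extends the matching.
\end{enumerate}
If the matching has an alignment $h$, we may require that $\Phi\nd{a,\ga}=\nd{h(a),\ga}$ on $\cS$.
\end{theorem}

\begin{proof}
Say that $\cS$ has generation $0$, and that the successors of a stratum of generation $r$ have generation $r+1$. Put
$$
\delta_r=2^{-r-2}(1-\kappa)\ep,\qquad\eta_r=\kappa\ep+2^{-r}(1-\kappa)\ep.
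$$
Then $\eta_0=\ep$ and $\eta_{r+1}=\eta_r-2\delta_r>\kappa\ep$.

Suppose that two strata of generation $r$ have a matching of level $\eta_r$. We weaken it by $\delta_r$ and choose an alignment, by Lemma \ref{align}. For $r=0$, we use $h$ if it is given. Proposition \ref{stratumiso} defines $\Phi$ on the stratum. Proposition \ref{succ} pairs the successors of the two strata, with matchings of level $\eta_{r+1}$. It also pairs the gaps which have a stable limit, and for these we put $\Phi(\rho_\cC)=\rho_{\Phi(\cC)}$. We continue by induction on $r$.

By Lemma \ref{decomp}, a node which is never reached belongs to all branches of an infinite sequence
$$
\cB(\cS_0)\supset\cB(\cS_1)\supset\cdots,
$$
where $\cS_0=\cS$ and $\cS_{r+1}$ is a successor of $\cS_r$. The intersection of any such sequence consists of a single infinite leaf. To see this, choose $\rho_r\in\cS_r$ below $\cB(\cS_{r+1})$. The nodes $\rho_r$ increase and their degrees are unbounded. By (F3), their stable limit is their only upper bound. Since these sequences correspond bijectively on the two sides, $\Phi$ extends to a bijection $\cB(\cS)\to\cB(\cS')$.

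For two distinct nodes, there is a last stratum whose branch contains both. By Lemma \ref{decomp}, their order relation is determined by the order of that stratum and by the pieces in which they lie. All these data are preserved by $\Phi$. So $\Phi$ is an isomorphism of posets, and it satisfies (1) and (2).

Weaken all congruences $\approx^\rho$ to level $\kappa\ep$. By Propositions \ref{stratumiso} and \ref{succ}, they extend the given matching, and $\approx^{\rho_1}$ extends $\approx^\rho$ whenever $\rho\le\rho_1$. Here we use that every node of a stratum lies above some node $\nd{0,\ga}$ of the same stratum. This proves (3) for inner nodes and finite leaves.

For an infinite leaf $\nu$, take the union of the congruences $\approx^\rho$ over all $\rho<\nu$ in $\cB(\cS)$. Every polynomial attains its value at $\nu$, or at $\Phi(\nu)$, on one of the smaller nodes. Hence this union is a congruence.
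\end{proof}

\begin{theorem}\label{transfer}
Let $K$ and $K'$ satisfy {\rm(H)}, and suppose that they admit a congruence of level $\ep$. Then there are an isomorphism of posets $\Phi\colon\cT(K)\to\cT(K')$, and a multiplicative degree-preserving bijection $f\mapsto f^*$ between monic polynomials, with the following properties.
\begin{enumerate}
\item We have $\Phi(\nu)(f^*)=\nu(f)$, for all $\nu$ and all monic $f$.
\item The map $\Phi$ preserves degrees, singular values and the three kinds of nodes. Key polynomials, limit key polynomials and augmentations correspond to each other. In particular, so do Mac Lane--Vaqui\'e chains, and $\Phi$ preserves depth and limit-depth.
\item For every $\nu$, the given congruence extends to a congruence of level $\kappa\ep$ between $K(\nu)$ and $K'(\Phi(\nu))$.
\end{enumerate}
\end{theorem}

\begin{proof}
The given congruence is a matching between the root strata, because $q=q'=0$ in (M). Theorem \ref{branches} provides $\Phi$, and (3) follows from Lemma \ref{frac}.

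For $G\in\Irr(K)$, define $G^*\in\Irr(K')$ by $\Phi(v_G)=v_{G^*}$. This is a degree-preserving bijection, and we extend it multiplicatively. Since $\Phi$ preserves weights and greatest lower bounds, Lemma \ref{norm} gives
$$
\Phi(\nu)(G^*)=\deg(G^*)\wt\bigl(\Phi(\nu\wedge v_G)\bigr)=\deg(G)\wt(\nu\wedge v_G)=\nu(G).
$$
This proves (1).

The sets $\ty(\mu,\nu)$, and the sets of limit key polynomials, are defined in terms of degrees and values of monic polynomials. So they are preserved, by (1). The same holds for $\KP(\mu)$, which is the union of the sets $\ty(\mu,\nu)$. An augmentation $[\cA;\phi,\ga]$ is the least node above $\cA$ which gives $\phi$ a value at least $\ga$. Therefore
$$
\Phi[\cA;\phi,\ga]=[\Phi(\cA);\phi^*,\ga].
$$
The definition of a Mac Lane--Vaqui\'e chain \cite{MLV}, \cite[Sec. 5.1]{VT} involves only these notions. This proves (2).
\end{proof}

\begin{corollary}\label{first}
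In the situation of Theorem \ref{transfer}, the following hold.
\begin{enumerate}
\item For all monic $f$, $g$, we have $v(\Res(f,g))=v'(\Res(f^*,g^*))$.
\item The trees $\cT_v$ and $\cT_{v'}$ of all equivalence classes of extensions of $v$ and $v'$ are isomorphic.
\item If $\La=\R$, then $\Phi$ is a homeomorphism of Berkovich affine lines.
\end{enumerate}
\end{corollary}

\begin{proof}
For irreducible $f$, we have $v(\Res(f,g))=\deg(f)\,v_f(g)$. This gives (1).

For a suitable $\La$ depending only on $\Gamma$, the tree $\cT_v$ is identified in \cite[Thm. 7.1]{VT} with a subtree of $\cT(K)$. This subtree consists of the leaves, and of the inner nodes whose singular value lies in a certain set $\Gamma_{\rm sme}$, which also depends only on $\Gamma$. It is preserved by $\Phi$, which gives (2).

The Berkovich topology is the coarsest one for which all functions $\nu\mapsto\nu(f)$, with $f$ monic, are continuous. This gives (3).
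\end{proof}

A perfectoid field and its tilt have isomorphic truncations \cite[Lem. 3.4]{Sch}. By Lemma \ref{trunc}, all these conclusions apply to them.

\section{Applications}\label{secAppl}

\subsection{Self-similarity of the tree}
We now apply Theorem \ref{branches} to strata of different degrees.

\begin{theorem}\label{selfsim}
Let $K$ be complete of rank one, and $\La=\R$. Let $\nu=[\mu;\phi,\ga]$ with $\ga<\infty$. Let $\theta$ be a root of $\phi$, and put $L=K(\theta)$, $m=\deg(\phi)$. Then there is an isomorphism of posets
$$
\{\om\in\cT(K)\mid\om\ge\nu\}\longrightarrow\{\om\in\cT(L)\mid\om\ge\om_{0,\ga}\},
$$
which preserves singular values and the three kinds of nodes, and divides degrees by $m$. It sends $[\mu;\phi+a,\be]$ to $\om_{-a(\theta),\be}$, for all $a\in K[x]_m$ with $\mu(a)\ge\ga$ and all $\be\ge\ga$.
\end{theorem}

\begin{proof}
The two sets are the branches of the strata defined by $(\{\mu\},\phi,I)$ over $K$ and by $(\emptyset,x,I)$ over $L$, where $I=[\ga,\infty]$. Choose $\ep\in\gq$ with $0<\ep\le\ga-\mu(\phi)$. Evaluation at $\theta$ is an additive isometric bijection $(K[x]_m,\mu)\to L$. So the relations
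$$
a\approx_\al c\iff\mu(a)\ge\al\ \text{ and }\ v(c-a(\theta))\ge\al+\ep
$$
form an additive congruence of level $\ep$.

Let $a\approx_\al c$ and $b\approx_\be d$, and write $ab=r+q\phi$. Since $r(\theta)=a(\theta)b(\theta)$, we have $r\approx_{\al+\be}cd$. By (F1),
$$
\mu(q)\ge\al+\be-\mu(\phi)\ge\al+\be-\ga+\ep,
$$
so that $q\approx_{\al+\be-\ga}0$. Hence (M) holds. Evaluation at $\theta$ is an alignment of this matching, and Theorem \ref{branches} applies.
\end{proof}

Continuous families of degree one are nests of balls, and their limit key polynomials are described by Kaplansky's theory of pseudo-convergent families \cite{Kap}. The theorem reduces all other continuous families to this case.

\begin{corollary}\label{kaplansky}
Let $K$ be complete of rank one, and $\La=\R$. Let $\cA=(\rho_i)$ be a continuous family of nodes of degree $m$. Let $\chi_i\in\KP(\rho_i)$ have degree $m$, and put $\be_i=\sv(\rho_i)$. Fix an index $j$ which is not the least one, a root $\theta$ of $\chi_j$, and put $L=K(\theta)$. Then
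$$
\frac{m_\infty(\cA)}m=\min\bigl\{[L(z):L]\ \bigm|\ z\in\overline L,\ \ v(z-\chi_i(\theta))\ge\be_i\ \text{ for all }i\ge j\bigr\},
$$
where the minimum of the empty set is $\infty$.
\end{corollary}

\begin{proof}
The number $m_\infty(\cA)$ is the least degree of a finite leaf above $\cA$. Indeed, a limit key polynomial $\psi$ gives the leaf $[\cA;\psi,\infty]$, by \cite[Prop. 4.6]{VT}. Conversely, if $v_G$ lies above $\cA$, then $G$ is unstable by (F3).

Take $\mu\in\cA$ with $\mu<\rho_j$. By \cite[Lem. 4.4]{VT}, $\rho_i=[\mu;\chi_i,\be_i]$ for all $i\ge j$. Theorem \ref{selfsim}, applied to $\nu=\rho_j$, sends $\rho_i$ to $\om_{-\chi_i(\theta),\be_i}$. The finite leaves above all these nodes are the evaluations at $-z$, for $z$ as in the statement.
\end{proof}

\subsection{Finite extensions and the defect}
The \emph{defect} of a finite extension $L/K$ of henselian fields is $[L:K]/ef$, where $e$ is the ramification index and $f$ the residue degree. The field $K$ is \emph{defectless} if all these defects are equal to one. It is \emph{algebraically maximal} if it has no proper finite extension with $e=f=1$.

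\begin{theorem}\label{defect}
Let $K$ and $K'$ satisfy {\rm(H)}, and suppose that they admit a congruence of level $\ep$. Let $L/K$ be a finite extension, and let $0<\kappa<1$ be rational. Then there is an extension $L'/K'$ of the same degree such that the congruence extends, with level $\kappa\ep$, to $L$ and $L'$. The two extensions have the same ramification index, residue extension and defect.

In particular, $K$ is defectless, or algebraically maximal, if and only if $K'$ is.
\end{theorem}

\begin{proof}
If $L=K[x]/(G)$, take $L'=K'[x]/(G^*)$ and apply Theorem \ref{transfer} to $v_G$. In general, $L/K$ is a tower of $r$ simple extensions, and all fields in the tower satisfy (H). We apply the simple case $r$ times, with a rational factor $\kappa_1<1$ such that $\kappa_1^r\ge\kappa$.

The resulting isomorphism of graded algebras extends that of the base fields. So it identifies the extensions of value groups and of residue fields. The last assertion follows by symmetry.
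\end{proof}

For discretely valued fields, this lifting of finite extensions goes back to \cite{Del,HT}. For perfectoid fields and their tilts, it is contained in \cite{Sch}. By Lemma \ref{trunc}, the theorem shows that the ring $\cO/p$ decides whether a complete rank-one field of mixed characteristic is defectless.

\subsection{Several variables}
Let $K$ be complete of rank one. Let $\cT_n(K)$ be the set of real valuations on $K[x_1,\dots,x_n]$ extending $v$. For $y\in\cT_n(K)$, let $\mathcal H(y)$ be the completion of the valued field defined by $y$.

\begin{corollary}\label{several}
Let $K$ and $K'$ be complete of rank one, with a congruence of level $\ep\in\gq$. There are bijections $\Phi_n\colon\cT_n(K)\to\cT_n(K')$, compatible with the restriction maps $\cT_{n+1}\to\cT_n$, such that the congruence extends with level $\ep/2$ to $\mathcal H(y)$ and $\mathcal H(\Phi_n(y))$, for every $y$. On each fibre of $\cT_{n+1}\to\cT_n$, the bijection is an isomorphism of trees as in Theorem \ref{transfer}.
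\end{corollary}

\begin{proof}
The fibre over $y\in\cT_n(K)$ is $\cT(\mathcal H(y))$. We apply Theorem \ref{transfer} and Lemma \ref{frac} to each fibre, by induction on $n$, keeping the level $(1/2+2^{-n-1})\ep$ at stage $n$.
\end{proof}

We do not claim that $\Phi_n$ is continuous for $n\ge2$.

\subsection{Change of characteristic}
It remains to produce congruent fields. A complete field $K$ is \emph{topologically countably generated} over a subfield $K_0$ if it has a dense subfield which is countably generated over $K_0$. Examples are the completed algebraic extensions of local fields, and the fields $\mathcal H(y)$ over them.

\begin{theorem}\label{changechar}
Let $K$ be complete of rank one and residue characteristic $p>0$, topologically countably generated over a complete discretely valued subfield $K_0$.
\begin{enumerate}
\item If $K$ has characteristic $0$, then for every rational $0<\kappa<1$ it admits a congruence of level $\kappa\,v(p)$ with a complete field of characteristic $p$.
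\item If $K$ has characteristic $p$, then for every positive $\eta\in\gq$ it admits a congruence of level $\eta$ with a complete field of characteristic $0$.
\end{enumerate}
In both cases, the two fields satisfy all conclusions of Theorems \ref{transfer} and \ref{defect}.
\end{theorem}

\begin{proof}
Let $k$ be the residue field of $K_0$, and let $\eta$ denote the required level. We use Cohen's structure theorem. In case (1), $\cO_{K_0}/p\simeq k[t]/(t^e)$ for some $e$, and we take $K'_0=k((t))$. In case (2), $K_0=k((t))$. We choose $e$ with $e\,v(t)>\eta$, and we let $K'_0$ be the fraction field of $C[t]/(t^e-p)$, where $C$ is a Cohen ring of $k$. In both cases, Lemma \ref{trunc} gives a congruence between $K_0$ and $K'_0$ of some level $\eta_0>\eta$, with $\eta_0\in v(K_0^*)\otimes\Q$.

Choose rational multiples $\eta_0>\eta_1>\cdots$ of $\eta_0$, all greater than $\eta$. Let $z_1,z_2,\dots$ generate a dense subfield of $K$ over $K_0$, and let $K_{r+1}$ be the closure of $K_r(z_{r+1})$ in $K$. Then $K_{r+1}$ is the completion of $K_r(\nu)$, where $\nu\in\cT(K_r)$ is given by $\nu(f)=v(f(z_{r+1}))$.

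Suppose that $K_r$ is congruent to a complete field $K'_r$, with level $\eta_r$. Apply Theorem \ref{transfer}, and let $K'_{r+1}$ be the completion of $K'_r(\Phi(\nu))$. By Lemma \ref{frac}, the congruence extends to $K_{r+1}$ and $K'_{r+1}$, with level $\eta_{r+1}$.

Weaken all these congruences to level $\eta$. Their union is a congruence between $\bigcup K_r$ and $\bigcup K'_r$. By Lemma \ref{frac}, it extends to the completions, and the first of these is $K$.
\end{proof}

\end{document}
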